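\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Prob}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\ulo}{\underline{u}}
\newcommand{\uhi}{\overline{u}}

\begin{document}

\title{A Martingale Proof of Metastability for Non-Linear Random Perturbations of a Bistable System}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Freidlin and Koralov on the behavior, at
exponentially large times, of solutions to quasi-linear parabolic equations with a small
diffusion and a drift with two stable equilibria. The proof uses It\^o's formula and
elementary properties of bounded martingales. It requires no regularity estimates uniform in
the small parameter and quotes no results of large deviation theory.
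\end{abstract}

{2020 Mathematics Subject Classification Numbers: 60F10, 35K59, 60G44.}

{Keywords: Metastability, Quasi-linear Equations, Martingales.}

\section{Introduction}

Let $\Phi_s x$ be the trajectory of the dynamical system
\[
\dot x_s=b(x_s),\qquad x_0=x\in\R^d .
\]
Suppose that the system has two asymptotically stable equilibria $O_1,O_2$ with basins
$D_1,D_2$. A white noise of size $\eps$ carries the trajectories from one basin to the other
in times of order $T^\eps(\lambda)=\exp(\lambda/\eps^2)$, where $\lambda$ is given by the
quasi-potential. This determines the long time behavior of the associated linear parabolic
equation (\cite{F77}, \cite{FW}).

Freidlin and Koralov \cite{FK} let the noise depend on the solution itself. They studied the
Cauchy problem
\begin{equation}\label{pde}
\frac{\partial u^\eps}{\partial t}=\frac{\eps^2}{2}\sum_{i,j=1}^d a_{ij}(x,u^\eps)
\frac{\partial^2u^\eps}{\partial x_i\partial x_j}+(b(x),\nabla u^\eps),\qquad
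u^\eps(0,x)=g(x),
\end{equation}
and the processes
\begin{equation}\label{sde}
dX_s=b(X_s)\,ds+\eps\,\sigma(X_s,u^\eps(t-s,X_s))\,dW_s,\quad 0\le s\le t,\qquad X_0=x,
\end{equation}
where $\sigma\sigma^*=a$. Their main result, Theorem 3.1 of \cite{FK}, identifies the limit
of $u^\eps(T^\eps(\lambda),x)$ in each basin. The two limits start at $g(O_1)$ and $g(O_2)$
and approach each other as $\lambda$ grows, until they meet. A limit passes a level $c$ only
when $\lambda$ exceeds the barrier computed with the frozen matrix $a(\cdot,c)$.

The difficulty is to justify this freezing. In \cite{FK} one first shows that $u^\eps$ is
nearly constant in space inside each basin. That fact comes from \cite{FK0}, where it rests
on an a priori gradient estimate and on Aronson's estimate. It is then combined with large
deviation bounds for time-dependent coefficients and with an adaptation of Lemma~3.11 of
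\cite{FK0}. Ishii and Souganidis \cite{IS1,IS2} treated the problem of \cite{FK0}, with one
equilibrium in a bounded domain, by PDE methods. In the quasi-linear case they also start
from near constancy, which they derive from the parabolic Harnack inequality. Systems whose
hierarchy of cycles changes with $\lambda$ were studied by Koralov and Tcheuko \cite{KT}.

Our proof does without this step. The process
\[
Y_s=u^\eps(t-s,X_s)
\]
is a bounded martingale, and the diffusion matrix of $X$ is $\eps^2a(X_s,Y_s)$. Hence the
matrix is frozen for as long as $Y$ stays near $c$, whatever $u^\eps$ does elsewhere. We use
this twice. If the barrier at the level $c$ is higher than $\lambda$, optional stopping shows
that $u^\eps$ cannot reach $c$. If it is lower, then $Y$ leaves a neighborhood of $c$ in a
bounded time with probability much larger than $1/T^\eps(\lambda)$: either $X$ crosses to the
other equilibrium, where $u^\eps$ has a different value, or the matrix ceases to be frozen.
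The squared increments of a bounded martingale have a bounded expected sum, so $Y$ spends a
negligible part of its time at such levels.

This use of $Y$ is the contribution of the paper; the remaining tools are known.
Lemma~\ref{exit} is a probabilistic form of the barrier of \cite{IS1,IS2}, which is built
from a smoothed quasi-potential. Lemma~\ref{tube} is a version of the Freidlin--Wentzell
lower bound, proved with an exponential test function in the spirit of \cite{EI}. Looking at
the first time when $u^\eps$ reaches a level is an idea of \cite{FK}, and the upper and lower
limits in Section~\ref{two} are those of Barles and Perthame \cite{BP}.

In Section~\ref{prelim} we list the assumptions and prove the two estimates for $X$. One of
the assumptions, on the drift at infinity, is left implicit in the theorem of \cite{FK}; we
show at the end that the theorem is false without a condition of this kind. In
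Section~\ref{two} we prove the theorem and deduce the limiting distribution of the process.
Systems with more equilibria, which are described without separate proofs in Sections 4--6 of
\cite{FK}, are not treated here.

\section{Notations. Two Estimates for the Diffusion Process}\label{prelim}

The field $b$ is bounded and Lipschitz continuous, $g$ is bounded and continuous, and
$\|g\|=\sup|g|$. The symmetric matrix $a(x,u)$ is Lipschitz continuous and satisfies
$kI\le a\le KI$, $k>0$, in the sense of quadratic forms. So there is $C_0$ such that
\begin{equation}\label{freeze}
(1-C_0\eta)\,a(x,c)\le a(x,u)\le(1+C_0\eta)\,a(x,c)\qquad\text{if }|u-c|\le\eta .
\end{equation}
We write $B_r(x)$ for a closed ball, and $C$ for constants that do not depend on $\eps$. For
some $\beta>0$,
\begin{align}
(b(x),x-O_i)&\le-\beta|x-O_i|^2&&\text{near }O_i,\ i=1,2,\label{local}\\
(b(x),x)&\le-\beta|x|&&\text{for large }|x|.\label{infty}
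\end{align}
The basins are open and connected, and $\Phi_sx\to O_i$ uniformly on compact subsets of
$D_i$. About the separatrix we assume only that
\begin{equation}\label{sep}
\R^d\setminus(D_1\cup D_2)=\partial D_1=\partial D_2 .
\end{equation}
This covers the setting of \cite{FK}, where the separatrix $\R^d\setminus(D_1\cup D_2)$ is a
$(d-1)$-dimensional manifold. Indeed, by the Jordan--Brouwer theorem each component of such a
manifold, being closed in $\R^d$, divides $\R^d$ into two domains and is the boundary of
both. The basins are connected and have a dense union, so they lie on opposite sides, and
(\ref{sep}) follows.

As in \cite{FK}, we start from the fact that, for fixed $\eps$, problem (\ref{pde}) has a
unique bounded classical solution and (\ref{sde}) has a unique solution (\cite{LSU},
\cite[Ch.~5]{F85}). Denote the law of $X$ by $\Prob_{t,x}$ and put
\[
Y_s=u^\eps(t-s,X_s),\qquad A_s=a(X_s,Y_s).
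\]
Given the past up to time $s$, the process $X_{s+\cdot}$ has the law $\Prob_{t-s,X_s}$. By
It\^o's formula, $Y$ is a continuous bounded martingale. In particular,
$u^\eps(t,x)=\E_{t,x}g(X_t)$ and $|Y_s|\le\|g\|$.

Two simple bounds hold for all $t,x$ and small $\eps$:
\begin{align}
\E_{t,x}\sup_{s\le T}|X_s-\Phi_sx|&\le C(T)\,\eps,&&T\le t,\label{flow}\\
\Prob_{t,x}(|X_s|>R)&\le Ce^{|x|-R},&&s\le t.\label{tight}
\end{align}
The first follows from the inequalities of Gronwall and Doob. For the second, take
$f(x)=\exp\sqrt{1+|x|^2}$. By (\ref{infty}), the drift of $f(X_s)$ is at most
$C-\beta f(X_s)/2$, so $\E_{t,x}f(X_s)\le f(x)+2C/\beta$.

Let $\alpha(x)$ be a bounded, Lipschitz continuous, uniformly positive definite symmetric
matrix. The functions
\[
L(x,v)=\tfrac12\big(\alpha^{-1}(x)(v-b(x)),\,v-b(x)\big),\qquad
H(x,p)=(b(x),p)+\tfrac12(\alpha(x)p,p)
\]
are Legendre transforms of each other. The quasi-potential $V^\alpha(x,y)$ is the infimum of
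$\int_0^TL(\varphi_s,\dot\varphi_s)\,ds$ over $T>0$ and absolutely continuous paths $\varphi$
from $x$ to $y$. It satisfies the triangle inequality, it decreases when $\alpha$ increases,
and $V^{\theta\alpha}=V^\alpha/\theta$. Motion along a segment at unit speed gives
$V^\alpha(x,y)\le C|x-y|$, so $V^\alpha$ is Lipschitz continuous. Motion along the flow then
gives $V^\alpha(y,O_i)=0$ for $y\in\overline{D_i}$. By (\ref{sep}) and the triangle
inequality,
\begin{gather}
\min_i V^\alpha(y,O_i)=0,\qquad V^\alpha(y,O_2)\le V^\alpha(O_1,O_2)\qquad\text{for all }y,
\label{reach}\\
V^\alpha(O_1,y)\ge V^\alpha(O_1,O_2)\qquad\text{for }y\notin D_1.\label{leave}
\end{gather}
Finally, $L(x,v)\ge(p,v)$ whenever $H(x,p)\le0$. For small $\theta>0$ we may take
$p=\theta(x-O_1)$ near $O_1$ and $p=\theta x/|x|$ for large $|x|$. Integrating along a path,
we get
\begin{equation}\label{proper}
V^\alpha(O_1,O_2)>0,\qquad V^\alpha(O_1,y)\ge\theta|y|-C .
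\end{equation}
These statements, and the next lemma, also hold with the indices $1$ and $2$ interchanged.

\begin{lemma}\label{exit}
Let $0<\lambda<V^\alpha(O_1,O_2)$. There are a compact set $Q\subset D_1$ and a ball
$B\subset\operatorname{int}Q$ centered at $O_1$ such that the hitting time $\tau$ of
$\partial Q$ satisfies
\[
\lim_{\eps\downarrow0}\Prob_{t,x}\big(\tau\le\min(t,T^\eps(\lambda))\ \text{and}\
A_s\le\alpha(X_s)\ \text{for all}\ s<\tau\big)=0
\]
uniformly in $t>0$ and $x\in B$.
\end{lemma}

\proof Put $V=V^\alpha(O_1,\cdot)$ and take $\gamma>0$ with
$\lambda+4\gamma<V^\alpha(O_1,O_2)$. By (\ref{leave}) and (\ref{proper}), the set
$Q=\{V\le\lambda+4\gamma\}$ is a compact subset of $D_1$. Choose $B=B_{2r}(O_1)$ so that
$V<\gamma$ on $B$. We first find a smooth function $U$ and $\kappa>0$ with
\begin{equation}\label{strict}
|U-V|<\gamma\ \text{ on }Q,\qquad H(x,\nabla U)\le-\kappa\ \text{ on }Q\setminus B .
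\end{equation}

Since $V(x+hv)-V(x)\le\int_0^hL(x+sv,v)\,ds$ for all $v$, we have $H(x,\nabla V)\le0$ almost
everywhere. Take a compact neighborhood $Q'\subset D_1$ of $Q$ and $T$ with
$\Phi_TQ'\subset B_{r/2}(O_1)$. The Lipschitz function
$\ell(x)=\int_0^T|\Phi_sx-O_1|\,ds$ satisfies
\[
(b(x),\nabla\ell(x))=|\Phi_Tx-O_1|-|x-O_1|\le-r/2\qquad\text{a.e. in }Q'\setminus B_r(O_1).
\]
Let $w=(1-\theta)V+\theta^2\ell$. As $H$ is convex in $p$, almost everywhere in the same set
\[
H(x,\nabla w)\le\theta H(x,\theta\nabla\ell)\le-\theta^2r/2+C\theta^3 .
\]
Fix $\theta>0$ so small that the right hand side is negative and $|w-V|<\gamma$ on $Q$. By
Jensen's inequality and the continuity of $H$ in $x$, a sufficiently fine mollification $U$
of $w$ satisfies (\ref{strict}).

The process $Z_s=\exp(U(X_s)/\eps^2)$ has the drift
\[
\eps^{-2}Z_s\Big[(b,\nabla U)+\tfrac12(A_s\nabla U,\nabla U)
+\tfrac{\eps^2}{2}\operatorname{tr}(A_sD^2U)\Big].
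\]
If $A_s\le\alpha(X_s)$ and $\eps$ is small, this drift is negative for
$X_s\in Q\setminus B$, and is at most $C\eps^{-2}e^{2\gamma/\eps^2}$ for $X_s\in B$. Stop $Z$
at the least of $\tau$, $t$, $T^\eps(\lambda)$ and $\inf\{s:A_s\not\le\alpha(X_s)\}$. Since
$U>\lambda+3\gamma$ on $\partial Q$, the probability in the lemma is at most
\[
e^{-(\lambda+3\gamma)/\eps^2}\,e^{2\gamma/\eps^2}\big(1+C\eps^{-2}e^{\lambda/\eps^2}\big),
\]
which tends to zero. \qed

\begin{lemma}\label{tube}
Let $V^\alpha(y,O_i)<\lambda$ and $r>0$. There is $T>0$ such that, for all small $\eps$, all
$t\ge T$ and all $x$ in a fixed neighborhood of $y$,
\[
\Prob_{t,x}\big(X_T\in B_r(O_i),\ \text{or}\ A_s\not\ge\alpha(X_s)\ \text{for some}\
s\le T\big)\ge e^{-\lambda/\eps^2}.
\]
\end{lemma}

\proof Take a path $\varphi:[0,T]\to\R^d$ from $y$ to $O_i$ with action less than $\lambda$.
By dominated convergence, there is $\rho\in(0,r)$ for which the function
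\[
h_s=\rho+\max_{|z-\varphi_s|\le\rho}L(z,\dot\varphi_s)
\]
satisfies $\int_0^Th_s\,ds<\lambda$. Let $N=2\lambda/\rho^2$ and
\[
\Psi_s=\frac N2|X_s-\varphi_s|^2+\int_s^Th_q\,dq,\qquad Z_s=\exp(-\Psi_s/\eps^2)\le1 .
\]
There is $\lambda'<\lambda$ such that $\Psi_0\le\lambda'$ for $x$ near $y$. Let $\tau$ be the
infimum of the times at which $|X_s-\varphi_s|\ge\rho$, or $A_s\not\ge\alpha(X_s)$, or $s=T$.
With $p=N(X_s-\varphi_s)$, the drift of $Z$ is
\[
\eps^{-2}Z_s\Big[h_s+(p,\dot\varphi_s-b(X_s))+\tfrac12(A_sp,p)
-\tfrac{\eps^2N}{2}\operatorname{tr}A_s\Big].
\]
For $s<\tau$, completing the square shows that the two middle terms add up to at least
$-L(X_s,\dot\varphi_s)$. So the bracket is at least $\rho-C\eps^2\ge0$, and
$\E_{t,x}Z_\tau\ge Z_0\ge e^{-\lambda'/\eps^2}$. Outside the event in the lemma we have
$|X_\tau-\varphi_\tau|=\rho$, and thus $Z_\tau\le e^{-\lambda/\eps^2}$. Hence the event has
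probability at least $e^{-\lambda'/\eps^2}-e^{-\lambda/\eps^2}$, which exceeds
$e^{-\lambda/\eps^2}$ for small $\eps$. \qed

\section{The limit of the solution for two equilibrium points}\label{two}

Write $g_i=g(O_i)$ and number the equilibria so that $g_1\le g_2$. For $c\in\R$, let
\[
M_{12}(c)=V^{a(\cdot,c)}(O_1,O_2),\qquad M_{21}(c)=V^{a(\cdot,c)}(O_2,O_1).
\]
These functions are continuous by (\ref{freeze}). Comparison with $kI$ and $KI$ shows that
they are bounded and bounded away from zero. For $\lambda>0$, put
\begin{align*}
c^1(\lambda)&=\min\big(g_2,\ \inf\{c\ge g_1:M_{12}(c)\ge\lambda\}\big),\\
c^2(\lambda)&=\max\big(g_1,\ \sup\{c\le g_2:M_{21}(c)\ge\lambda\}\big),
\end{align*}
where $\inf\emptyset=+\infty$ and $\sup\emptyset=-\infty$. By the continuity of $M_{12}$ and
$M_{21}$, these are the functions $c^1,c^2$ of \cite{FK}. The first is non-decreasing and the
second is non-increasing.

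Let $\lambda_3=\inf\{\lambda:c^1(\lambda)\ge c^2(\lambda)\}$. If $g_1<g_2$, then
$0<\lambda_3<\infty$. In this case we assume, as in \cite{FK}, that $c^1$ or $c^2$ is
continuous at $\lambda_3$, and we denote the value of that function at $\lambda_3$ by $c^*$.
(If both are continuous, the values agree.) If $g_1=g_2$, put $c^*=g_1$. By monotonicity,
\begin{equation}\label{order}
c^1\le c^*\le c^2\ \text{ on }(0,\lambda_3),\qquad
c^2\le c^*\le c^1\ \text{ on }(\lambda_3,\infty).
\end{equation}
Define $\overline c^1=\min(c^1,c^*)$, $\overline c^2=\max(c^2,c^*)$, and
\[
D_i^\delta=\{x\in D_i:\operatorname{dist}(x,\partial D_i)\ge\delta,\ |x|\le1/\delta\}.
\]

\begin{theorem}[Freidlin and Koralov]\label{main}
Let $i\in\{1,2\}$, and let $\lambda>0$ be a point of continuity of $\overline c^i$. Then, for
each $\delta>0$,
\[
\lim_{\eps\downarrow0}u^\eps(T^\eps(\lambda),x)=\overline c^i(\lambda)
\qquad\text{uniformly in }x\in D_i^\delta .
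\]
The same holds with any times $t(\eps)$ such that $\eps^2\ln t(\eps)\to\lambda$ in place of
$T^\eps(\lambda)$.
\end{theorem}

Denote by $\ulo(\lambda,x)$ and $\uhi(\lambda,x)$ the lower and upper limits of
$u^\eps(t,y)$ as $\eps\downarrow0$, $\eps^2\ln t\to\lambda$ and $y\to x$. Since $D_i^\delta$
is compact, it suffices to prove that $\ulo=\uhi=\overline c^i(\lambda)$ on $D_i$.

Replacing $u^\eps$, $g$, $a(x,u)$ by $-u^\eps$, $-g$, $a(x,-u)$ gives a problem of the same
form. The next two lemmas do not use the ordering of $g_1$ and $g_2$. They therefore also
hold with the inequalities between levels reversed and $\ulo$, $\uhi$ interchanged, and the
first of them holds in either basin.

\begin{lemma}\label{hold}
If $c>g_1$ and $0<\lambda<M_{12}(c)$, then $\uhi(\lambda,x)\le c$ for $x\in D_1$.
\end{lemma}

\proof Take $\lambda'\in(\lambda,M_{12}(c))$. Choose $\eta>0$ so small that $c-\eta>g_1$ and
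that $\alpha=(1+C_0\eta)a(\cdot,c)$ satisfies $V^\alpha(O_1,O_2)>\lambda'$. Let $Q$ and $B$
be given by Lemma~\ref{exit} for $\alpha$ and $\lambda'$, and let $F$ be any compact set with
$Q\subset F\subset D_1$. By (\ref{flow}), there is $T$ such that $u^\eps<c-\eta$ on
$[T,2T]\times F$ for small $\eps$, and $\Prob_{t,x}(X_T\in B)\to1$ uniformly in $t\ge T$,
$x\in F$. It is enough to show that $u^\eps<c$ on $[T,T^\eps(\lambda')]\times F$ for small
$\eps$.

If this fails, let $t\in(2T,T^\eps(\lambda')]$ be the first time after $T$ at which
$u^\eps(t,x)=c$ for some $x\in F$. Start the process from $(t,x)$ and put
\[
\tau=\inf\{s\ge T:\ Y_s\le c-\eta\ \text{ or }\ X_s\notin\operatorname{int}Q\}.
\]
Then $\tau\le t-T$, because $u^\eps(T,\cdot)<c-\eta$ on $Q$. For $T\le s<\tau$, the choice of
$t$ gives $c-\eta<Y_s<c$, and so $A_s\le\alpha(X_s)$ by (\ref{freeze}). By the Markov property
at time $T$ and Lemma~\ref{exit}, the probability that $X_\tau\notin\operatorname{int}Q$
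tends to zero. Outside this event, $Y_\tau\le c-\eta$. Optional stopping now gives
\[
c=Y_0=\E_{t,x}Y_\tau\le c-\eta+o(1),
\]
which is impossible for small $\eps$. \qed

\begin{lemma}\label{sweep}
Let $\lambda>0$ and $c_0\in\R$. Suppose that for every $y\in\R^d$ and $c\le c_0$ there is
$i\in\{1,2\}$ with
\begin{equation}\label{hyp}
V^{a(\cdot,c)}(y,O_i)<\lambda\qquad\text{and}\qquad\ulo(\lambda,O_i)>c .
\end{equation}
Then, for each $\delta>0$,
\[
\liminf_{\eps\downarrow0}\ \inf\{u^\eps(t,x):t\ge T^\eps(\lambda),\ |x|\le1/\delta\}\ge c_0 .
\]
In particular, $\ulo(\mu,x)\ge c_0$ for all $\mu>\lambda$ and $x\in\R^d$.
\end{lemma}

\proof Fix $R$ and let $G=\{(y,c):|y|\le R,\ -\|g\|\le c\le c_0\}$. We claim that there are
$T>0$ and $\lambda'<\lambda$ such that, for small $\eps$,
\begin{equation}\label{var}
\E_{t,x}(Y_T-Y_0)^2\ge e^{-\lambda'/\eps^2}\quad\text{if}\quad
\tfrac12T^\eps(\lambda)\le t\le T^\eps(\lambda),\ \ (x,u^\eps(t,x))\in G .
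\end{equation}
The left hand side increases with $T$, and $G$ is compact. So it suffices to prove this for
$(x,u^\eps(t,x))$ in a neighborhood of a given point $(y,c)\in G$.

Take $i$ from (\ref{hyp}). Choose $\eta>0$ small and $\lambda''<\lambda$ so that
$\ulo(\lambda,O_i)>c+2\eta$ and $V^\alpha(y,O_i)<\lambda''$, where
$\alpha=(1-2C_0\eta)a(\cdot,c)$. By the definition of $\ulo$, there is $r>0$ such that
$u^\eps>c+2\eta$ on $[\frac14T^\eps(\lambda),T^\eps(\lambda)]\times B_r(O_i)$ for small
$\eps$. Apply Lemma~\ref{tube} with $\alpha$, $\lambda''$ and $r$. Each of its two
alternatives implies that $|Y_s-c|>2\eta$ for some $s\le T$: the first by the choice of $r$,
the second by (\ref{freeze}). Thus, if $x$ is near $y$ and $|Y_0-c|<\eta$, Doob's inequality
gives
\[
\E_{t,x}(Y_T-Y_0)^2\ge\eta^2\,\Prob_{t,x}\Big(\max_{s\le T}|Y_s-Y_0|\ge\eta\Big)
\ge\eta^2e^{-\lambda''/\eps^2}.
\]
This proves (\ref{var}), with any $\lambda'\in(\lambda'',\lambda)$.

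Now let $t\ge T^\eps(\lambda)$ and $|x|\le1/\delta$. Put
\begin{equation}\label{grid}
n=\lfloor T^\eps(\lambda)/(2T)\rfloor,\qquad s_j=t-T^\eps(\lambda)+jT,\quad 0\le j\le n .
\end{equation}
The increments of $Y$ are orthogonal, so the Markov property and (\ref{var}) give
\[
\|g\|^2\ge\sum_{j=0}^{n-1}\E_{t,x}(Y_{s_{j+1}}-Y_{s_j})^2
\ge e^{-\lambda'/\eps^2}\sum_{j=0}^{n-1}\Prob_{t,x}\big((X_{s_j},Y_{s_j})\in G\big).
\]
Taking the smallest term of the last sum and using (\ref{tight}), we find $j$ with
\[
\Prob_{t,x}(Y_{s_j}\le c_0)\le\|g\|^2e^{\lambda'/\eps^2}/n+Ce^{1/\delta-R}.
\]
The first term on the right tends to zero, since $\lambda'<\lambda$. Also,
\[
u^\eps(t,x)=\E_{t,x}Y_{s_j}\ge c_0-(|c_0|+\|g\|)\,\Prob_{t,x}(Y_{s_j}\le c_0).
\]
It remains to let $\eps\downarrow0$ and then $R\to\infty$. \qed

\bigskip
\noindent{\it Proof of Theorem~\ref{main}.}
If $\lambda$ is smaller than $\inf M_{12}$ and $\inf M_{21}$, then Lemma~\ref{hold} gives
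$\ulo(\lambda,O_i)\ge g_i\ge g_1$ for both $i$. By (\ref{reach}), Lemma~\ref{sweep} applies
to every $c_0<g_1$. Since $\lambda$ can be arbitrarily small, this and the symmetric argument
yield
\begin{equation}\label{apriori}
g_1\le\ulo\le\uhi\le g_2\qquad\text{on }(0,\infty)\times\R^d .
\end{equation}
This settles the case $g_1=g_2$, so let $g_1<g_2$.

Next, for every $\lambda>0$,
\begin{equation}\label{inner}
\uhi(\lambda,\cdot)\le c^1(\lambda+)\ \text{ on }D_1,\qquad
\ulo(\lambda,\cdot)\ge c^2(\lambda+)\ \text{ on }D_2 .
\end{equation}
Indeed, let $\lambda'>\lambda$. Either $c^1(\lambda')=g_2$, and we use (\ref{apriori}), or
$M_{12}(c^1(\lambda'))\ge\lambda'$, and Lemma~\ref{hold} applies to every $c$ slightly larger
than $c^1(\lambda')$. In both cases $\uhi(\lambda,\cdot)\le c^1(\lambda')$ on $D_1$. The
second inequality is symmetric.

Finally, for $0<\lambda<\mu$ and all $x\in\R^d$,
\begin{equation}\label{outer}
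\min\big(c^1(\lambda),c^2(\lambda+)\big)\le\ulo(\mu,x)\le\uhi(\mu,x)
\le\max\big(c^2(\lambda),c^1(\lambda+)\big).
\end{equation}
By symmetry and Lemma~\ref{sweep}, it is enough to check (\ref{hyp}) for each $c$ below the
minimum on the left. If $c<g_1$, it follows from (\ref{reach}) and (\ref{apriori}). If
$c\ge g_1$, take $i=2$. Then $V^{a(\cdot,c)}(y,O_2)\le M_{12}(c)<\lambda$ because
$c<c^1(\lambda)$, and $\ulo(\lambda,O_2)\ge c^2(\lambda+)>c$ by (\ref{inner}).

The theorem can now be read off. By (\ref{order}), the left and right ends of (\ref{outer})
equal $c^1(\lambda)$ and $c^2(\lambda)$ for $\lambda<\lambda_3$, and they equal
$c^2(\lambda+)$ and $c^1(\lambda+)$ for $\lambda>\lambda_3$. Let $\mu$ be a point of
continuity of $\overline c^1$, and let $x\in D_1$.

If $\mu<\lambda_3$, then $\overline c^1=c^1$ near $\mu$. From (\ref{outer}) with
$\lambda\uparrow\mu$ and from (\ref{inner}), we get
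$c^1(\mu-)\le\ulo(\mu,x)\le\uhi(\mu,x)\le c^1(\mu+)$, and both ends equal
$\overline c^1(\mu)$.

If $\mu>\lambda_3$, let $\lambda\to\lambda_3$ in (\ref{outer}) from each side. The function
that is continuous at $\lambda_3$ serves as the lower bound on one side and as the upper
bound on the other. Hence $\ulo(\mu,\cdot)=\uhi(\mu,\cdot)=c^*$ on all of $\R^d$.

If $\mu=\lambda_3$, the continuity of $\overline c^1$ means that $c^1(\lambda_3-)=c^*$, so
(\ref{outer}) with $\lambda\uparrow\lambda_3$ gives $\ulo(\mu,x)\ge c^*$. The bound
$\uhi(\mu,x)\le c^*$ follows from (\ref{inner}) if $c^1$ is continuous at $\lambda_3$, and
from (\ref{outer}) with $\lambda\uparrow\lambda_3$ if $c^2$ is.

The statement for $D_2$ is symmetric. \qed

\bigskip
\noindent{\bf Remark.} Lemma~\ref{sweep} is uniform over all later times. So the proof also
shows that, for each $\overline\lambda>\lambda_3$, we have $u^\eps(t,x)\to c^*$ uniformly in
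$t\ge T^\eps(\overline\lambda)$ and $|x|\le1/\delta$. This is stated without proof in
\cite{FK}.
\bigskip

The estimates of Section~\ref{prelim} also give the metastable distribution, which is
Theorem~3.2 of \cite{FK}.

\begin{theorem}
Let $g_1<g_2$ and $t=T^\eps(\lambda)$, $\lambda>0$. Suppose that $x\in D_i$ and
$\overline c^i$ is continuous at $\lambda$, or that $\lambda>\lambda_3$ and $x$, $i$ are
arbitrary. Then the distribution of $X_t$ under $\Prob_{t,x}$ converges weakly to
$p_1\delta_{O_1}+p_2\delta_{O_2}$, where $p_1+p_2=1$ and
$p_1g_1+p_2g_2=\overline c^i(\lambda)$.
\end{theorem}

\proof We know that $\E_{t,x}g(X_t)\to\overline c^i(\lambda)$, so we need only show that
$X_t$ concentrates near $\{O_1,O_2\}$. Take a small $\nu\in(0,\lambda)$ and apply
Lemma~\ref{exit} in both basins, with $\alpha=KI$ and with $\nu$ in place of $\lambda$. We
obtain balls $B^m$ around $O_m$ and compact sets $Q^m\subset D_m$, $m=1,2$. With probability
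tending to one, a process that visits $B^m$ during
$J=[t-T^\eps(\nu),\,t-\frac12T^\eps(\nu)]$ stays in $Q^m$ until time $t$. It then ends near
$O_m$, by (\ref{flow}) applied on a long final interval of fixed length.

It remains to show that $B^1\cup B^2$ is visited during $J$. Fix $R$. By (\ref{reach}),
Lemma~\ref{tube} with $\alpha=kI$, and compactness, there is $T$ such that from any point of
$B_R(0)$ a visit occurs within time $T$ with probability at least $q=e^{-\nu/(2\eps^2)}$.
Define $n$ and $s_j$ by (\ref{grid}) with $\nu$ in place of $\lambda$, and let $\pi_j$ be the
probability that there is no visit during $[s_0,s_j]$. By the Markov property and
(\ref{tight}), $\pi_j-\pi_{j+1}\ge q(\pi_n-Ce^{|x|-R})$. Summing over $j<n$, we get
$\pi_n\le1/(nq)+Ce^{|x|-R}$. Let $\eps\downarrow0$ and then $R\to\infty$. \qed

\bigskip
\noindent{\bf Remark.} Condition (\ref{infty}) is imposed in the introduction of \cite{FK},
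for a system with one equilibrium, and is not repeated in Theorem 3.1 there. It cannot simply
be omitted. Let $d=1$, $a=1$ and $b=-\psi'$, where $\psi$ is smooth and bounded together with
its derivatives. Let $\psi$ have two non-degenerate minima of different depths, a maximum
between them, and no other critical points. Take $g$ smooth and compactly supported, with
$0<g_1<g_2$. All the other assumptions hold, since $M_{12}$ and $M_{21}$ are distinct
constants. In the norm of $L^2(e^{-2\psi/\eps^2}dx)$ we have
$\frac{d}{dt}\|u^\eps\|_2^2=-\eps^2\|u^\eps_x\|_2^2$, and $\|u^\eps_x\|_2$ is non-increasing.
Thus $\|u^\eps\|_2\le\|g\|_2$ and $\eps^2t\|u^\eps_x\|_2^2\le\|g\|_2^2$. Since $\psi$ is
bounded,
\[
\sup_x u^\eps(t,x)^2\le2\|u^\eps\|_{L^2(dx)}\|u^\eps_x\|_{L^2(dx)}\le e^{C/\eps^2}t^{-1/2}.
\]
So $u^\eps(T^\eps(\lambda),x)\to0$ for $\lambda>2C$, whereas
$\overline c^i(\lambda)\ge g_1>0$.

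\end{document}
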